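\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\pr}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\begin{center}
\textbf{\LARGE The range of the generalized Riesz projection\\[2mm] on a rigged Hilbert space}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
For an operator $T=H+K$ on a rigged Hilbert space $X\subset\cH\subset X'$, Chiba showed that the range of the generalized Riesz projection $\Pi_0$ at an isolated resonance equals the generalized eigenspace $V_0$, provided that this range is finite dimensional. That assumption is replaced here by a necessary and sufficient condition: $\Pi_0X=V_0$ if and only if the resonance is a pole of the generalized resolvent and $\Pi_0X$ is invariant under the dual operator $T^\times$. At every pole, $\Pi_0X$ is dense in $V_0$ and generates it under $T^\times$. The invariance is automatic for simple poles and for the usual test spaces. It can fail at a double pole of a selfadjoint operator, so the classical theorem on poles of infinite multiplicity does not carry over in general. When $X$ is a Banach space, the range is also determined at essential singularities and for non-discrete parts of the generalized spectrum. The results are applied to Schr\"odinger operators with infinitely many channels.

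\section{Introduction}

A basic fact of spectral theory is that a contour integral of the resolvent finds the solutions of an eigenvalue problem. If $\lambda_0$ is a pole of $(\lambda-T)^{-1}$, the range of the Riesz projection at $\lambda_0$ is the union of the kernels of $(\lambda_0-T)^m$, whether the multiplicity is finite or not. For a resonance, the resolvent is continued through the continuous spectrum and no longer maps a space into itself. Its residue is then not an idempotent, and the relation between its range and the eigenvalue problem has to be examined anew.

Chiba \cite{Chi} formulated this question for a perturbation $T=H+K$ of a selfadjoint operator $H$ on a rigged Hilbert space $X\subset\cH\subset X'$. The resolvent of $H$ is continued to a family $A(\lambda):X\to X'$, and the generalized resolvent and the generalized Riesz projection at an isolated singularity $\lambda_0$ are
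\[
\cR_\lambda=A(\lambda)\,(id-K^\times A(\lambda))^{-1},\qquad
\Pi_0=\frac{1}{2\pi\ii}\int_\gamma \cR_\lambda\,d\lambda .
\]
The generalized eigenspace $V_0$ is defined independently, by the equation $(id-A(\lambda_0)K^\times)\mu=0$ and its analogues of higher order. The main theorem of that paper \cite[Thm.3.16]{Chi} states that
\begin{equation}\label{chiba}
\dim\Pi_0X<\infty\quad\Longrightarrow\quad \Pi_0X=V_0 .
\end{equation}
The theory has been applied to the Kuramoto model \cite{ChiK}, to Schr\"odinger operators \cite{Chi2} and to delay equations \cite{Shu}. The theorems of these works on the discreteness and multiplicity of resonances rest on a finite rank or compactness condition, and \eqref{chiba} is restated in \cite{Chi2} with the same hypothesis. Characterizations of resonant states in concrete problems, such as \cite{APW,DG}, also concern poles of finite rank, as does the Gohberg--Sigal theory \cite{GS}. We know of no result that compares $\Pi_0X$ with $V_0$ in infinite dimension.

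The aim of this paper is to decide exactly when $\Pi_0X=V_0$. The classical theorem suggests the answer ``if and only if $\lambda_0$ is a pole''. This turns out to be false. The correct statement, valid for every quasi-complete barreled test space, is (Thm.\ref{main})
\[
\Pi_0X=V_0\quad\Longleftrightarrow\quad \lambda_0\text{ is a pole and }\ T^\times\Pi_0X\subset\Pi_0X .
\]
Moreover, $V_0$ always lies in the closure of $\Pi_0X$, and at every pole
\begin{equation}\label{gen}
V_0=\Pi_0X+T^\times\Pi_0X+(T^\times)^2\Pi_0X+\cdots .
\end{equation}
The implication \eqref{chiba} is a special case. The equality $\Pi_0X=V_0$ also follows at all simple poles, and at all poles when $X$ is preserved by $H$ or by a suitable resolvent.

At an essential singularity, and for any isolated compact part $\Sigma$ of the generalized spectrum, the role of $V_0$ is taken by a space $W_\Sigma\subset X'$, which is again defined by an eigen-equation. The range of the projection is always dense in $W_\Sigma$. If $K^\times A(\lambda)$ acts into a Banach space, finitely many terms of a sum like \eqref{gen} exhaust $W_\Sigma$, and the range equals $W_\Sigma$ exactly when it is invariant (Thm.\ref{banach}). Section 4 applies this to Schr\"odinger operators with operator-valued potentials.

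Section 5 shows that these statements are sharp. For every $M\ge2$ there is a bounded selfadjoint $T$ with a Hilbert test space and a pole of order $M$ for which $M$ terms are needed in \eqref{gen}; a generalized eigenfunction then lies outside $\Pi_0X$. The Banach space condition of Thm.\ref{banach} cannot be omitted either. Finally, ``isolated'' means for us that $id-K^\times A(\lambda)$ has a holomorphic inverse on $X$ in a punctured neighborhood. The proofs in \cite{Chi} use this, although the definition there asks only for a densely defined inverse. We show that \eqref{chiba} fails under the weaker reading.

Our main tool is the integral of $\cR_\lambda g(\lambda)$ with a holomorphic $X$-valued function $g$ in place of a constant vector. Such integrals are used in Agmon's perturbation theory of resonances \cite{Agm}. They are also close to the root functions of \cite{GS} and to the linearization of holomorphic operator functions in Banach spaces \cite{GKL,KMR}. In particular, the Banach space in Thm.\ref{banach} (i) is a realization of that linearization inside $X'$, and Thm.\ref{banach} (ii) corresponds to controllability in finitely many steps \cite{KMR2,Tak}. What is new is the identification of these integrals with the solutions of the eigen-equation on a locally convex test space, the criterion that results, and the counterexamples.

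We write $\Dom(\cdot)$ for the domain of an operator and $\C_-$ for the open lower half plane. Statements of \cite{Chi} are numbered as in the arXiv version.

\section{Riesz projections on a Hilbert space}

For comparison, we recall the classical situation \cite{Kato,RN}. Let $T$ be a closed operator on $\cH$, let $\Sigma$ be the part of its spectrum inside a simple closed curve in the resolvent set, and let $P$ be the Riesz projection. A vector $v$ lies in $P\cH$ if and only if the equation $(\lambda-T)u(\lambda)=v$ has a solution that is holomorphic on $\C\setminus\Sigma$ and vanishes at infinity. On $P\cH$, the operator $T$ is bounded and has the spectrum $\Sigma$. When $\Sigma=\{\lambda_0\}$,
\begin{equation}\label{classical}
P\cH=\Bigl\{v\in\bigcap_k\Dom(T^k)\ \Big|\ \|(\lambda_0-T)^kv\|^{1/k}\to0\Bigr\},
\end{equation}
and this space equals $\bigcup_m\mathrm{Ker}\,(\lambda_0-T)^m$ if and only if $\lambda_0$ is a pole.

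The usual proofs rely on $P^2=P$, which makes the range closed and invariant under $T$. Both properties may be lost on a Gelfand triplet. We will see that the invariance is the one that decides the question.

\section{Generalized projections on a Gelfand triplet}

\subsection{Rigged Hilbert spaces}

Let $H$ be a selfadjoint operator on $\cH$ and $T=H+K$. Let $\Omega$ be a simply connected domain in the upper half plane, attached to the real axis along an open interval $I$, so that $\hat\Omega=\C_-\cup I\cup\Omega$ is a domain. We work under the assumptions (X1) to (X8) of \cite{Chi}. The first seven are as follows.

\medskip\noindent
\textbf{(X1)--(X3)} $X$ is a quasi-complete barreled Hausdorff locally convex space, continuously and densely embedded in $\cH$.

\noindent
\textbf{(X4), (X5)} For $\psi,\phi\in X$, the spectral measure of $H$ associated with $\psi,\phi$ has a density on $I$, which continues holomorphically to $\Omega\cup I$. At each point, the continuation is separately continuous in $\psi$ and $\phi$.

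\noindent
\textbf{(X6), (X7)} $K$ is $H$-bounded, and $HY\subset X$, $K^*Y\subset X$ for a dense subspace $Y$ of $X$.

\medskip
The space $X'$ consists of the continuous anti-linear functionals on $X$. We regard $\cH$ as a subspace of $X'$ by $\pr{\psi}{\phi}=(\psi,\phi)$. The operators $H^\times$ and $K^\times$ on $X'$ are defined by
\[
\pr{H^\times\mu}{y}=\pr{\mu}{Hy},\qquad \pr{K^\times\mu}{y}=\pr{\mu}{K^*y},\qquad y\in Y,
\]
for those $\mu$ for which the right hand side is continuous in $y$. Both are weakly closed. We put $T^\times=H^\times+K^\times$ on the intersection of their domains.

By \cite[Lemma 3.3, Prop.3.7]{Chi}, there is a holomorphic family $A(\lambda):X\to X'$, $\lambda\in\hat\Omega$, which equals $(\lambda-H)^{-1}$ on $\C_-$. Holomorphic families and the facts we need about them are described in the Appendix. The last assumption is

\medskip\noindent
\textbf{(X8)} $K^\times A(\lambda)X\subset X$ for $\lambda\in\hat\Omega$.

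\medskip\noindent
We write
\[
C(\lambda)=K^\times A(\lambda),\qquad F(\lambda)=id-C(\lambda),\qquad X_H=\{y\in X\cap\Dom(H)\mid Hy\in X\}\supset Y .
\]

\begin{lem}\label{basic}
Let $\lambda\in\hat\Omega$.\\
(i) $(\lambda-H^\times)A(\lambda)\psi=\psi$ for $\psi\in X$.\\
(ii) If $y\in X_H$, then $Ty\in X$ and $F(\lambda)(\lambda-H)y=(\lambda-T)y$.
\end{lem}

\begin{proof}
For $\psi,\phi\in X$, $y'\in Y$ and $y\in X_H$, the identities
\[
\lambda\pr{A(\lambda)\psi}{y'}-\pr{A(\lambda)\psi}{Hy'}=(\psi,y'),\qquad
\lambda\pr{A(\lambda)y}{\phi}-\pr{A(\lambda)Hy}{\phi}=(y,\phi)
\]
hold on $\C_-$, and hence on $\hat\Omega$. The first is (i). The second says that $A(\lambda)(\lambda-H)y=y$. Applying $K^\times$ gives $C(\lambda)(\lambda-H)y=Ky$, which lies in $X$ by (X8).
\end{proof}

\subsection{Generalized resolvents}

\begin{dfn}\label{regular}
A point of $\hat\Omega$ is \textit{regular} if, on a neighborhood of it, $F(\lambda):X\to X$ is bijective and both $F(\lambda)$ and $F(\lambda)^{-1}$ are holomorphic families on $X$. At regular points, $\cR_\lambda=A(\lambda)F(\lambda)^{-1}$ is the \textit{generalized resolvent}. The other points form the \textit{generalized spectrum}.
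\end{dfn}

\noindent\textbf{Remark.}
The wording of \cite[Def.3.11]{Chi} is weaker, since it requires only that $\cR_\lambda$ extend continuously and locally boundedly from a dense domain. However, the proof of Thm.3.12 there applies $F(\lambda)^{-1}$ to every $\psi\in X$ and uses the holomorphy of $C(\lambda)\psi$. The proof of Thm.3.16 there presupposes that $K^\times\cR_\lambda\psi=F(\lambda)^{-1}\psi-\psi$ has a Laurent expansion in $X$. Def.\ref{regular} makes these properties explicit, and Sec.\ref{dense} shows that \eqref{chiba} is false without them. Note that $C(\lambda)$ has a closed graph, because $(C(\lambda)\psi,y)=\pr{A(\lambda)\psi}{K^*y}$ for $y\in Y$. Thus the continuity of $F(\lambda)$ and of its inverse is automatic when $X$ is a Fr\'echet space or a countable inductive limit of such spaces, by the closed graph theorem \cite[\S35]{Kot}.

\medskip
For the rest of this section, $\gamma$ is a positively oriented, piecewise smooth simple closed curve consisting of regular points, and its interior $D$ lies in $\hat\Omega$. Let $\Sigma$ be the part of the generalized spectrum in $D$; it is compact. Fix a connected open set $U$ with $\overline D\subset U\subset\hat\Omega$ such that all points of $U\setminus\Sigma$ are regular.

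For an $X$-valued function $g$, holomorphic near $\Sigma$, put
\begin{equation}\label{Pig}
\Pi[g]=\frac1{2\pi\ii}\int\cR_\lambda g(\lambda)\,d\lambda\ \in X',
\end{equation}
where the integral is over a cycle that surrounds $\Sigma$ closely. The \textit{generalized Riesz projection} is the restriction to constant functions, $\Pi_\Sigma\psi=\Pi[\psi]$. With $h=F^{-1}g$, Lemma \ref{basic} (i) gives
\begin{equation}\label{two}
K^\times\cR_\lambda g=h-g,\qquad H^\times\cR_\lambda g=\lambda\cR_\lambda g-h .
\end{equation}

\subsection{Generalized spectral subspaces}

We carry over the description of $P\cH$ by the equation $(\lambda-T)u=v$. The operator $T^\times$ usually has too many eigenvectors, so a condition involving $A(\lambda)$ must be added.

\begin{dfn}\label{Wdef}
The \textit{generalized spectral subspace} $W_\Sigma$ is the set of $\mu\in X'$ for which there are holomorphic functions $u:\C\setminus\Sigma\to X'$ and $f:\C\setminus\Sigma\to X$, both vanishing at infinity, such that\\[1mm]
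\textbf{(W1)} $(\lambda-T^\times)u(\lambda)=\mu$ and $K^\times u(\lambda)=f(\lambda)$,\\
\textbf{(W2)} $(id-A(\lambda)K^\times)u(\lambda)$ extends holomorphically across $\Sigma$.
\end{dfn}

The definition does not involve $\cR_\lambda$. In what follows, $h^-$ denotes the principal part of a function $h$ at $\Sigma$, see \eqref{pp}.

\begin{prop}\label{rep}
(i) $W_\Sigma$ is the set of all $\Pi[g]$. Each of its elements is obtained from a function $g$ that is holomorphic on $U$.\\
(ii) $W_\Sigma\subset\Dom(T^\times)$ and $T^\times\Pi[g]=\Pi[\lambda g]$.\\
(iii) $\Pi[g]=0$ if and only if $(F^{-1}g)^-=0$.\\
(iv) $\Pi[a\,Ty]=\Pi[\lambda a\,y]$ for $y\in X_H$ and any scalar function $a$ holomorphic near $\Sigma$.
\end{prop}

\begin{proof}
(i) Given $g$, put $h=F^{-1}g$, $\mu=\Pi[g]$, $u=(Ah)^-$ and $f=h^-$. Taking principal parts in \eqref{two} and using \eqref{pp2}, we obtain
\[
K^\times u=f,\qquad H^\times u=\lambda u-\mu-f .
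\]
This gives (W1). The function $u-Af=A(h-f)-(Ah-u)$ extends across $\Sigma$, which is (W2).

Conversely, let $\mu,u,f$ satisfy (W1) and (W2), and let $v$ be the extension of $u-Af$. The $X$-valued function $g=Ff$ is holomorphic on $U\setminus\Sigma$ and equals $K^\times v$ there. For $y\in Y$, the function $(g,y)=\pr{v}{K^*y}$ extends across $\Sigma$, so $(g^-,y)=0$. Since $Y$ is dense in $\cH$, we get $g^-=0$, and $g$ extends holomorphically to $U$. Then
\[
\Pi[g]=\frac1{2\pi\ii}\int_\gamma Af\,d\lambda=\frac1{2\pi\ii}\int_\gamma u\,d\lambda=\lim_{\lambda\to\infty}\lambda u(\lambda).
\]
The limit is $\mu$, because $\pr{\mu}{y}=\lambda\pr{u}{y}-\pr{u}{Hy+K^*y}$ for $y\in Y$ and $u(\infty)=0$.

(ii) Integrate the two identities \eqref{two} and add the results.

(iii) If $h^-=0$, the integrand $Ah$ of \eqref{Pig} extends across $\Sigma$, and $\Pi[g]=0$. Suppose conversely that $\Pi[g]=0$, and define $u,f$ as in (i). Near infinity, $u=\sum_{k\ge0}\lambda^{-k-1}\Pi[\lambda^kg]$, which is zero by (ii). Hence $f=K^\times u$ vanishes on the unbounded component of $\C\setminus\Sigma$, and in particular near $\gamma$. By the proof of (i), $Ff$ extends holomorphically to the connected set $U$, so it vanishes identically. As $F$ is injective on $U\setminus\Sigma$, we conclude that $f=0$ there too.

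(iv) By Lemma \ref{basic} (ii), $F^{-1}a(\lambda-T)y=a(\lambda-H)y$ is holomorphic near $\Sigma$. Now apply (iii).
\end{proof}

\begin{prop}\label{density}
$\Pi_\Sigma X\subset W_\Sigma\subset\overline{\Pi_\Sigma X}$, where the closure is taken in the strong dual topology.
\end{prop}

\begin{proof}
The first inclusion is part of Prop.\ref{rep} (i). By Lemma \ref{fam} (ii), $\Pi[g]$ depends continuously on $g$, for uniform convergence on $\gamma$ and the strong dual topology. We claim that $\Pi[\lambda^k\psi]\in\overline{\Pi_\Sigma X}$ for all $k\ge0$ and $\psi\in X$. Suppose this holds for $k$. For $y\in Y$ we have $\Pi[\lambda^{k+1}y]=\Pi[\lambda^kTy]\in\overline{\Pi_\Sigma X}$. Since $Y$ is dense in $X$, the claim holds for $k+1$. Finally, a function holomorphic on $U$ is a uniform limit of polynomials on $\gamma$ by Lemma \ref{runge}.
\end{proof}

The following two conditions will make $\Pi_\Sigma X$ invariant.

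\medskip\noindent
\textbf{(I1)} $X\subset\Dom(H)$ and $HX\subset X$.\\
\textbf{(I2)} There is $\zeta\in\C_-\setminus\overline D$ such that $(\zeta-H)^{-1}X\subset X$ and $F(\zeta)X=X$.

\medskip\noindent
Spaces of holomorphic test functions, like the one used for the Kuramoto model in \cite{Chi}, are designed to satisfy (I1). Condition (I2) suits weighted Lebesgue spaces, see Sec.4. We put $\varphi(\lambda)=\lambda$ under (I1) and $\varphi(\lambda)=(\zeta-\lambda)^{-1}$ under (I2).

\begin{lem}\label{stable}
Under (I1) or (I2), $\Pi[\varphi^j\psi]\in\Pi_\Sigma X$ for all $j\ge0$ and $\psi\in X$.
\end{lem}

\begin{proof}
Under (I1), $X=X_H$, and $\Pi[\varphi^{j+1}\psi]=\Pi[\varphi^jT\psi]$ by Prop.\ref{rep} (iv). Under (I2), write $\psi=F(\zeta)x$ and put $y=(\zeta-H)^{-1}x\in X_H$. Then $\psi=(\zeta-T)y$ by Lemma \ref{basic} (ii), and $\Pi[\varphi^{j+1}\psi]=\Pi[\varphi^jy]$ by Prop.\ref{rep} (iv). In both cases the lemma follows by induction.
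\end{proof}

\subsection{Generalized eigenspaces}

For $\lambda_0\in\hat\Omega$, put
\[
z=\lambda_0-\lambda,\qquad N=\lambda_0-H^\times,\qquad S=\lambda_0-T^\times,\qquad A(\lambda)=\sum_{k\ge0}z^kA_{k+1}.
\]
The coefficient $A_k$ is the operator $A^{(k)}(\lambda_0)$ of \cite[Prop.3.6]{Chi}. Comparing coefficients in Lemma \ref{basic} (i) gives $NA_1=id$ and $NA_{k+1}=A_k$ for $k\ge1$. Following \cite[Def.3.8]{Chi}, let
\[
B^{(k)}=id-A_kK^\times N^{k-1},\qquad V_0=\bigcup_{m\ge1}\mathrm{Ker}\,B^{(m)}\cdots B^{(1)},
\]
where $B^{(k)}\nu$ is defined if $K^\times N^{k-1}\nu$ exists and lies in $X$. The space $V_0$ is the \textit{generalized eigenspace}, and the nonzero elements of $\mathrm{Ker}\,B^{(1)}$ are the \textit{generalized eigenfunctions}. For $\mu\in X'$ we write
\[
\mu_0=\mu,\qquad \mu_m=B^{(m)}\cdots B^{(1)}\mu,\qquad f_k=K^\times S^k\mu .
\]

\begin{lem}\label{prod}
The vector $\mu_m$ is defined if and only if $f_0,\dots,f_{m-1}$ exist and lie in $X$. In this case
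\[
\mu_m=\mu-\sum_{k<m}A_{k+1}f_k,\qquad N^m\mu_m=S^m\mu,
\]
where each side of the last equality exists if the other does.
\end{lem}

\begin{proof}
There is nothing to prove for $m=0$. Suppose that the lemma holds for $m$. Then $\mu_{m+1}$ is defined if and only if $\mu_m$ is defined and $K^\times N^m\mu_m=f_m$ exists in $X$. In that case $\mu_{m+1}=\mu_m-A_{m+1}f_m$, and so $N^m\mu_{m+1}=S^m\mu-A_1f_m$. Since $A_1f_m\in\Dom(N)$ and $S^m\mu\in\Dom(K^\times)$, this vector lies in $\Dom(N)$ if and only if $S^m\mu\in\Dom(S)$. Then $N^{m+1}\mu_{m+1}=NS^m\mu-f_m=S^{m+1}\mu$.
\end{proof}

Now let $\lambda_0$ be an isolated point of the generalized spectrum, and choose $\gamma$ so that $\Sigma=\{\lambda_0\}$. We write $\Pi_0$ and $W_0$ for $\Pi_\Sigma$ and $W_\Sigma$. The next proposition shows that $W_0$ is the counterpart of \eqref{classical}.

\begin{prop}\label{quasi}
(i) $\mu\in W_0$ if and only if all $\mu_m$ are defined, $\mu_m\to0$ weakly, and $p(f_k)^{1/k}\to0$ for every continuous seminorm $p$ on $X$.\\
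(ii) $V_0=\{\mu\in W_0\mid S^m\mu=0\text{ for some }m\}$.
\end{prop}

\begin{proof}
(i) A series $f=-\sum_{k\ge0}z^{-k-1}x_k$ with $x_k\in X$ converges for all $z\ne0$ if and only if $p(x_k)^{1/k}\to0$ for every $p$. For such a series,
\begin{equation}\label{nu}
(Af)^-=-\sum_{j\ge0}z^{-j-1}\nu_j,\qquad \nu_j=\sum_{k\ge0}A_{k+1}x_{k+j}.
\end{equation}
The sums converge weakly: for each $\phi\in X$, Lemma \ref{fam} and Cauchy's estimate give $|\pr{A_{k+1}\psi}{\phi}|\le r^{-k}p(\psi)$ with some $r>0$ and some $p$.

Let $\mu\in W_0$. Expand $f$ as above, and write $u=-\sum_j z^{-j-1}u_j$. Condition (W1) reads $K^\times u=f$ and $Nu=zu+f+\mu$. Comparing coefficients, we get
\[
u_0=\mu,\qquad K^\times u_j=x_j,\qquad Nu_j=u_{j+1}+x_j .
\]
Thus $u_j=S^j\mu$ and $x_j=f_j$. By (W2) and \eqref{nu}, $\mu=\nu_0$. In view of Lemma \ref{prod}, this says that $\mu_m\to0$.

Conversely, suppose that $\mu$ has the three properties. Take $x_k=f_k$ and $u=(Af)^-$, so that (W2) will hold once $K^\times u=f$ is known. Since $N$ is weakly closed, $N\nu_j=f_j+\nu_{j+1}$. By assumption $\nu_0=\mu$. If $\nu_j=S^j\mu$, then $K^\times\nu_j=f_j$ and $S\nu_j=\nu_{j+1}$. Hence $\nu_j=S^j\mu$ for all $j$. Termwise application of $K^\times$ and $N$ now gives (W1).

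(ii) If $\mu_m=0$, then $S^m\mu=N^m\mu_m=0$. Hence $f_k=0$ and $\mu_k=0$ for $k\ge m$, and $\mu\in W_0$ by (i). If $\mu\in W_0$ and $S^m\mu=0$, then the sequence $\mu_k$ is constant for $k\ge m$ and tends to zero, so $\mu_m=0$.
\end{proof}

\subsection{The range of the projection at an isolated point}

Let $\cR_\lambda=\sum_{j\in\mathbf Z}z^jE_j$ be the Laurent expansion at $\lambda_0$. By Prop.\ref{rep} (ii),
\begin{equation}\label{laurent}
-E_{-j-1}\psi=\Pi[z^j\psi]=S^j\Pi_0\psi,\qquad j\ge0 .
\end{equation}
We call $\lambda_0$ a \textit{pole} if, for each $\psi\in X$, only finitely many of these vectors are nonzero. Their number may depend on $\psi$. The pole has \textit{order} $M$ if $E_{-M}\ne0$ and $E_{-M-1}=0$. Our main result is the following.

\begin{thm}\label{main}
Assume (X1) to (X8), and let $\lambda_0$ be an isolated point of the generalized spectrum.\\
(i) $V_0$ is contained in the strong closure of $\Pi_0X$.\\
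(ii) The following are equivalent: (a) $\lambda_0$ is a pole; (b) $\Pi_0X\subset V_0$; (c) $V_0=W_0$. If they hold, then
\begin{equation}\label{sum}
V_0=\bigcup_{m\ge1}\bigl(\Pi_0X+S\Pi_0X+\cdots+S^{m-1}\Pi_0X\bigr).
\end{equation}
(iii) $\Pi_0X=V_0$ if and only if $\lambda_0$ is a pole and $T^\times\Pi_0X\subset\Pi_0X$.
\end{thm}

By \eqref{laurent}, the invariance in (iii) means that the range of $E_{-2}$ is contained in that of $E_{-1}$.

\begin{proof}
(i) follows from Prop.\ref{density} and Prop.\ref{quasi} (ii).

(ii) Since $\Pi_0X\subset W_0$, (c) implies (b). By Prop.\ref{quasi} (ii) and \eqref{laurent}, (b) implies (a). Suppose (a), and let $\mu=\Pi[g]\in W_0$ with $g=\sum_{j\ge0}z^jg_j$. Termwise integration gives
\begin{equation}\label{series}
\mu=\sum_{j\ge0}S^j\Pi_0g_j .
\end{equation}
We show that this sum is finite. For small $r>0$, the set $\{r^jg_j\}$ is bounded. Its closed absolutely convex hull $Q$ is bounded, and it is complete because $X$ is quasi-complete. Hence the span $X_Q$ of $Q$ is a Banach space with the unit ball $Q$, continuously embedded in $X$. The subspaces
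\[
\{\psi\in X_Q\mid S^m\Pi_0\psi=0\},\qquad m=1,2,\dots,
\]
are closed, since $E_{-m-1}$ is continuous. By (a) they cover $X_Q$, and by Baire's theorem one of them equals $X_Q$. For this $m$, we have $S^m\Pi_0g_j=0$ for all $j$. Thus only the terms $j<m$ occur in \eqref{series}, and $S^m\mu=0$. By Prop.\ref{quasi} (ii), $\mu\in V_0$. This proves (c) and the inclusion $\subset$ in \eqref{sum}. The other inclusion holds because $W_0$ is invariant.

(iii) If $\Pi_0X=V_0$, then (b) holds. Hence $\lambda_0$ is a pole, and $\Pi_0X=W_0$ is invariant. The converse follows from \eqref{sum}.
\end{proof}

\begin{cor}\label{cases}
The equality $\Pi_0X=V_0$ holds in each of the following cases.\\
(i) $\lambda_0$ is a pole of order one.\\
(ii) $\lambda_0$ is a pole, and (I1) or (I2) holds.\\
(iii) $\lambda_0$ is a pole, and $\Pi_0X$ is strongly closed.\\
(iv) $\Pi_0X$ is finite dimensional.
\end{cor}

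\begin{proof}
(i) Here $S\Pi_0=0$.

(ii) Let $\psi\in X$, and choose $m$ with $S^m\Pi_0\psi=0$. By Prop.\ref{rep} (iii), $z^mF^{-1}\psi$ is holomorphic at $\lambda_0$. Since $\varphi'(\lambda_0)\ne0$, there is a polynomial $r$ with $r(\varphi(\lambda))=z+O(z^m)$. Then $S\Pi_0\psi=\Pi[z\psi]=\Pi[r(\varphi)\psi]$, which lies in $\Pi_0X$ by Lemma \ref{stable}.

(iii) By Prop.\ref{density}, $\Pi_0X=W_0$, which is invariant.

(iv) Again $\Pi_0X=W_0$. For $\mu\in W_0$, the series $\sum z^{-j-1}S^j\mu$ converges for all $z\ne0$. Hence $S$ has no nonzero eigenvalue on this finite dimensional space. So $S$ is nilpotent there, and $\lambda_0$ is a pole.
\end{proof}

Part (iv) is Chiba's theorem \eqref{chiba}. Part (ii) shows that, under (I1) or (I2), the classical statement holds unchanged: $\Pi_0X=V_0$ if and only if $\lambda_0$ is a pole.

\subsection{Essential singularities and general spectral sets}

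We return to an arbitrary $\Sigma$ and assume the following.

\medskip\noindent
\textbf{(B)} There is a Banach space $\cB$, continuously embedded in $X$, such that $C(\lambda)$, $\lambda\in U$, is a holomorphic family from $X$ into $\cB$.

\medskip
If $X$ is a Banach space, (B) holds with $\cB=X$. Indeed, $C(\lambda)\psi$ is holomorphic on $U\setminus\Sigma$, and $(C(\lambda)\psi,y)$ is holomorphic on $U$ for $y\in Y$. Hence $(C\psi)^-=0$, and the extension across $\Sigma$ coincides with $C(\lambda)\psi$. For the Kuramoto model in \cite{Chi}, (B) holds with a one-dimensional $\cB$.

Let $F_\cB(\lambda)$ be the restriction of $F(\lambda)$ to $\cB$. If $F(\lambda)\psi\in\cB$, then $\psi=F(\lambda)\psi+C(\lambda)\psi\in\cB$. So $F_\cB(\lambda)$ is bijective whenever $F(\lambda)$ is. Conversely, if $F_\cB(\lambda)$ is bijective, then
\begin{equation}\label{inv}
F(\lambda)^{-1}=id+F_\cB(\lambda)^{-1}C(\lambda).
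\end{equation}
Therefore a point $\lambda\in U$ is regular if and only if $F_\cB(\lambda)$ is invertible.

\begin{thm}\label{banach}
Assume (X1) to (X8) and (B).\\
(i) $W_\Sigma$ has a Banach space norm for which $T^\times|_{W_\Sigma}$ is bounded and has the spectrum $\Sigma$.\\
(ii) There is an integer $n$ such that
\[
W_\Sigma=\Pi_\Sigma X+T^\times\Pi_\Sigma X+\cdots+(T^\times)^{n-1}\Pi_\Sigma X .
\]
(iii) $\Pi_\Sigma X=W_\Sigma$ if and only if $T^\times\Pi_\Sigma X\subset\Pi_\Sigma X$. This is the case under (I1) or (I2).
\end{thm}

\begin{proof}
(i) For $\mu=\Pi[g]$, put $f_\mu=(F^{-1}g)^-$. By Prop.\ref{rep} (iii), it depends only on $\mu$. By \eqref{inv}, $f_\mu=(F_\cB^{-1}Cg)^-$ is holomorphic with values in $\cB$. By the proof of Prop.\ref{rep} (i), $g_\mu=F_\cB f_\mu$ has zero principal part and $\mu=\Pi[g_\mu]$. Thus $g_\mu$ is a holomorphic $\cB$-valued function on $U$. Define
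\[
\|\mu\|=\max_{\lambda\in\gamma}\|f_\mu(\lambda)\|_\cB .
\]
Let $\Gamma\subset U\setminus\overline D$ be the cycle of Lemma \ref{runge}. Let $\mathcal A$ be the Banach space of $\cB$-valued functions that are continuous on $\overline D$ and holomorphic in $D$. There is a constant $c$ such that
\begin{equation}\label{est}
\max_{\overline D\cup\Gamma}\|g_\mu\|_\cB\le c\|\mu\|\quad(\mu\in W_\Sigma),\qquad
\|\Pi[g]\|\le c\max_{\overline D}\|g\|_\cB\quad(g\in\mathcal A).
\end{equation}
The first estimate follows from the maximum principle, applied to $f_\mu$ outside $\gamma$ and to $g_\mu$ inside $\gamma$. The second follows from \eqref{pp} with a fixed cycle in $D$. Hence $\|\cdot\|$ is a norm, and $\Pi[\,\cdot\,]:\mathcal A\to W_\Sigma$ is bounded and has the bounded linear right inverse $\mu\mapsto g_\mu$. It follows that $W_\Sigma$ is complete and that $T^\times\mu=\Pi[\lambda g_\mu]$ is bounded.

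If $\xi\notin\Sigma$, the map $\Pi[g]\mapsto\Pi[g/(\xi-\lambda)]$ is well defined by Prop.\ref{rep} (iii), and it inverts $\xi-T^\times$ on $W_\Sigma$. Now let $\xi\in\Sigma$, and suppose that $\xi-T^\times$ is bijective on $W_\Sigma$. We show that $F_\cB(\xi)$ is bijective, which is a contradiction.

If $F_\cB(\xi)x=0$, then $g=F_\cB(\lambda)x/(\xi-\lambda)$ is holomorphic on $U$, and $(\xi-T^\times)\Pi[g]=\Pi[Fx]=0$. Hence $\Pi[g]=0$. So $x/(\xi-\lambda)$ has zero principal part, and $x=0$. Next, for any $x\in\cB$ we can write $\Pi_\Sigma x=(\xi-T^\times)\mu$. By Prop.\ref{rep} (iii), $x-(\xi-\lambda)g_\mu=F_\cB h$ with a holomorphic $h:U\to\cB$. Setting $\lambda=\xi$ gives $x=F_\cB(\xi)h(\xi)$.

(ii), (iii) Let $\varphi$ be $\lambda$ or $(\zeta-\lambda)^{-1}$ with $\zeta\notin\overline D$. Take the operator $P_\varepsilon$ and the integer $n$ of Lemma \ref{runge} for $\varepsilon=1/(2c^2)$, and define a linear operator on $W_\Sigma$ by $L\mu=\Pi[P_\varepsilon g_\mu]$. By \eqref{est},
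\[
\|\mu-L\mu\|\le c\max_{\overline D}\|g_\mu-P_\varepsilon g_\mu\|_\cB\le c^2\varepsilon\|\mu\|=\tfrac12\|\mu\| .
\]
Hence $L$ is surjective. Every element of $W_\Sigma$ is therefore of the form $\sum_{j<n}\Pi[\varphi^jx_j]$ with $x_j\in\cB$. The choice $\varphi=\lambda$ gives (ii), and with it the equivalence in (iii). The last assertion follows from Lemma \ref{stable}.
\end{proof}

\section{An application}

We consider a Schr\"odinger operator with infinitely many channels. Let $\cE$ be a separable Hilbert space, $\cH=L^2(\R;\cE)$, and
\begin{equation}\label{schr}
T=-\frac{d^2}{dx^2}+V(x),\qquad \|V(x)\|\le c\,e^{-2a|x|},\quad a>0,
\end{equation}
where $V$ is a weakly measurable function whose values are bounded operators on $\cE$. The values need not be compact or selfadjoint. As in the scalar case \cite{Chi2}, we take $H=-d^2/dx^2$, $K=V$ and
\[
X=L^2(\R,e^{2a|x|}dx;\cE),\qquad X'=L^2(\R,e^{-2a|x|}dx;\cE).
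\]
Put $Y=C_0^\infty(\R;\cE)$, $I=(0,\infty)$ and $\Omega=\{\kappa^2\mid 0<\mathrm{Im}\,\kappa<\min(a,\mathrm{Re}\,\kappa)\}$.

\begin{thm}
For the operator \eqref{schr}, $\Pi_\Sigma X=W_\Sigma$ for every $\Sigma$ as in Sec.3.2. At an isolated point of the generalized spectrum, $\Pi_0X$ is the space described in Prop.\ref{quasi} (i), and it equals $V_0$ if and only if the point is a pole.
\end{thm}

\begin{proof}
Write $\lambda=\kappa^2$ with $\mathrm{Re}\,\kappa>0$. The integral kernels of $A(\lambda)$ and of the spectral density are
\[
\frac{\ii}{2\kappa}e^{-\ii\kappa|x-x'|}\qquad\text{and}\qquad\frac{\cos\kappa(x-x')}{2\pi\kappa}.
\]
After multiplication by $e^{-a|x|-a|x'|}$, they are holomorphic functions of $\kappa$ with values in $L^2(\R^2)$, for $\mathrm{Im}\,\kappa<a$ and for $|\mathrm{Im}\,\kappa|<a$ respectively. Since $V:X'\to X$ is bounded, (X1) to (X8) and (B) hold.

Let $\zeta=-2\ii t^2$ with $t>a$, so that $\kappa=(1-\ii)t$. The kernel of $e^{a|x|}(\zeta-H)^{-1}e^{-a|x|}$ is dominated by $e^{-(t-a)|x-x'|}/(2t)$. Hence $(\zeta-H)^{-1}$ is bounded on $X$, with norm at most $1/(t(t-a))$. For large $t$ we have $\|C(\zeta)\|<1$ and $\zeta\notin\overline D$, so (I2) holds. Now apply Thm.\ref{banach} (iii) and Cor.\ref{cases} (ii), together with Thm.\ref{main} (iii).
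\end{proof}

When $\dim\cE=\infty$, the hypothesis of \eqref{chiba} fails already for $V(x)=v(x)\,id$, at every resonance in $\Omega$ of the scalar potential $v$.

\section{Counterexamples}

\subsection{A model on the half line}

The first three examples have a common form. Let $\cE=\ell^2$ with the basis $e_1,e_2,\dots$, and let $\cH$ be the space of square summable sequences $\psi=(\psi_0,\psi_1,\dots)$ in $\cE$. We identify $x\in\cE$ with $(x,0,0,\dots)$. Put
\[
(H\psi)_k=\psi_{k-1}+\psi_{k+1}\quad(\psi_{-1}=0),\qquad K\psi=\sum_{k\ge0}b_k\psi_k\in\cE,
\]
where the $b_k$ are operators on $\cE$. Let $Y$ consist of the vectors with finitely many nonzero scalar coordinates. In each example, $K$ will be bounded and $K^*Y\subset Y$.

Take $I=(-2,2)$, and let $\Omega$ be the upper half of the disc $|\lambda|<2$. On $\hat\Omega$ we use the coordinate $w$ defined by $\lambda=w+w^{-1}$, $\mathrm{Im}\,w>0$. Then $|w|<1$ on $\C_-$, and $1\le|w|<5/2$ on $\Omega\cup I$. The resonance will always be at $w_0=2\ii$, that is, at $\lambda_0=3\ii/2\in\Omega$. On $\C_-$, the matrix of $(\lambda-H)^{-1}$ is
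\[
G_{kj}(w)=\frac{w^{|k-j|+1}-w^{k+j+3}}{1-w^2}.
\]
This is a polynomial, and $|G_{kj}(w)|\le(j+1)(5/2)^{k+j+1}$ for $|w|\le5/2$. By Stone's formula, the spectral density is
\[
\frac1{2\pi\ii}\sum_{k,j}\bigl(G_{kj}(w)-G_{kj}(1/w)\bigr)(\psi_j,\phi_k).
\]
Thus (X4) and (X5) hold whenever $\sup_k3^k\|\psi_k\|$ is a continuous seminorm on $X$, as it will be below. If the function
\begin{equation}\label{Cmodel}
\sum_{k,j}b_kG_{kj}(w)\psi_j
\end{equation}
is holomorphic on $\hat\Omega$ with values in $X$, then it equals $K^\times A(\lambda)\psi$, and (X8) holds. Indeed, the two agree on $\C_-$, and both are holomorphic when paired with $y\in Y$. Since $G_{k0}=w^{k+1}$,
\begin{equation}\label{Fmodel}
F(\lambda)x=\Bigl(id-\sum_{k\ge0}b_kw^{k+1}\Bigr)x,\qquad x\in\cE\cap X .
\end{equation}

For a diagonal operator $\Lambda\ge id$ on $\cE$, let $X_\Lambda$ be the Hilbert space with the norm
\[
\|\psi\|_{X_\Lambda}^2=\|\psi_0\|^2+\sum_{k\ge1}9^k\|\Lambda\psi_k\|^2 .
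\]
If $X=X_\Lambda$, the $b_k$ are bounded and only finitely many of them are nonzero, then \eqref{Cmodel} is a holomorphic family from $X$ into $\cE$. So (X1) to (X8) hold, and (B) holds with $\cB=\cE$.

\subsection{Poles at which the range is too small}

\begin{thm}\label{ex1}
For every $M\ge2$, there are bounded selfadjoint operators $H$ and $K$ and a Hilbert test space $X$ satisfying (X1) to (X8) with the following property. The generalized resolvent has a pole $\lambda_0\in\Omega$ of order $M$, and some generalized eigenfunction of $\lambda_0$ does not belong to $\Pi_0X+S\Pi_0X+\cdots+S^{M-2}\Pi_0X$. In particular, $\Pi_0X\ne V_0$.
\end{thm}

\begin{proof}
Let $L\ge2$. By Hermite interpolation at $\pm2\ii$, there is a real polynomial $r$ of degree at most $2M+1$ such that
\[
d(w):=1+w+w^Lr(w)=(w-w_0)^M+O\bigl((w-w_0)^{M+1}\bigr).
\]
The data at $w_0$ are the derivatives up to order $M$ of $w^{-L}((w-w_0)^M-1-w)$. Hence the coefficients of $r$ are $O(L^M2^{-L})$ as $L\to\infty$. Define real scalars $b_k$ by $d(w)=1-\sum_kb_kw^{k+1}$. Take $X=X_\Lambda$ with $\Lambda e_n=ne_n$.

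We first make $K$ selfadjoint. Let $U_k$ be the Chebyshev polynomials of the second kind, and put $q(\omega)=-\sum_kb_kU_k(\omega/2)$. Since $|U_k|\le k+1$ on $[-1,1]$, we have $q=1+O(L^{M+1}2^{-L})$ on $[-2,2]$. Fix $L$ so large that $q>0$ there. The identity $(U_k(H/2)\psi)_0=\psi_k$ shows that $K=-Pq(H)$, where $P$ is the orthogonal projection onto $\cE$. Therefore both $H$ and $K$ are selfadjoint for the equivalent inner product $(q(H)\psi,\phi)$, which we use from now on. This multiplies the spectral density by the polynomial $q$, and $K^*Y=KY\subset Y$. The continuation \eqref{Cmodel} of $K(\lambda-H)^{-1}$ is unchanged. So all the assumptions still hold, with the same $F(\lambda)$.

By \eqref{Fmodel} and \eqref{inv}, $F^{-1}=id+d(w)^{-1}C$. By Prop.\ref{rep} (iii), $\lambda_0$ is a pole of order $M$, and for an $\cE$-valued function $g$,
\begin{equation}\label{kernel}
\Pi[g]=0\quad\Longleftrightarrow\quad g=O(z^M).
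\end{equation}
Write $\psi\in X$ as $\psi_0+\psi'$ with $\psi_0\in\cE$. Since $\Pi[z^jF\psi']=0$, we have
\[
S^j\Pi_0\psi=\Pi\bigl[z^j(\psi_0+C(\lambda)\psi')\bigr].
\]
The coefficients $b_k$ in \eqref{Cmodel} are scalars, so $C(\lambda)\psi'$ is holomorphic with values in $\Dom(\Lambda)$ with the graph norm. Thus every element of $\sum_{j\le M-2}S^j\Pi_0X$ has the form $\Pi[g]$, where $g$ is $\cE$-valued and its coefficient of $z^{M-1}$ lies in $\Dom(\Lambda)$.

Choose $x\in\cE\setminus\Dom(\Lambda)$ and put $\mu=\Pi[z^{M-1}x]$. By \eqref{kernel}, $\mu$ is not of that form. On the other hand, $\mu\in W_0$ and $S\mu=0$. By the proof of Prop.\ref{quasi} (ii), $B^{(1)}\mu=0$.
\end{proof}

\subsection{Essential singularities}

The condition of being a pole cannot be dropped from Thm.\ref{main} (iii), even when the algebraic multiplicity is one.

\begin{prop}
There is an example with a Hilbert test space satisfying (I1) in which $\dim V_0=1$ and $\dim\Pi_0X=\infty$.
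\end{prop}

\begin{proof}
Take $X=X_\Lambda$ with $\Lambda=id$; then (I1) holds. Define the quasinilpotent operator $J$ by $Je_1=0$ and $Je_n=e_{n+1}/n$ for $n\ge2$. Put $b_0=(id+J)/w_0$ and $b_k=0$ for $k\ge1$. On $\cE$ we have $F=(w/w_0)(t-J)$ with $t=w_0/w-1$, so $\lambda_0$ is isolated. The function $F^{-1}e_2$ has an essential singularity. Hence $\lambda_0$ is not a pole, and $\dim\Pi_0X=\infty$ by Cor.\ref{cases} (iv) and Thm.\ref{main} (iii).

By Prop.\ref{rep} and Prop.\ref{quasi} (ii), $\mu\mapsto f_\mu$ identifies $V_0$ with the space of $\cE$-valued polynomials $f$ in $z^{-1}$, without constant term, for which $Ff$ is holomorphic. The space $\C e_1$ and its orthogonal complement reduce $F$. On the complement, $F(\lambda_0)=-J$ is injective, so the leading coefficient of $f$ shows that $f$ has no component there. On $\C e_1$, $F=1-w/w_0$ has a simple zero. Thus $\dim V_0=1$.
\end{proof}

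Without (B), the density in Prop.\ref{density} cannot be improved to equality, even when the range is invariant.

\begin{prop}
There is an example satisfying (X1) to (X8) and (I1) with an isolated point $\lambda_0$ at which $\Pi_0X$ is invariant and $\Pi_0X\ne W_0$.
\end{prop}

\begin{proof}
Let $\Delta$ be the disc $|w-w_0|\le1/4$. By Runge's theorem, there are polynomials $q_n$, $n\ge1$, with $|(w-w_0)^nq_n-1|\le1/4$ for $|w|\le1$ and $|q_n-1|\le1/4$ on $\Delta$. Put
\[
d_n(w)=\frac{(w-w_0)^nq_n(w)}{(-w_0)^nq_n(0)}=1-\sum_kb_{k,n}w^{k+1},\qquad b_ke_n=b_{k,n}e_n .
\]
Then $|d_n|\le2$ for $|w|\le1$. Hence $\sum_k|b_{k,n}|^2\le4$, and $K$ is bounded. On $\Delta$ we have $|d_n|\ge\frac12|w-w_0|^n$, and $d_n$ vanishes to order $n$ at $w_0$.

Let $M_n=2^n+\sum_k3^k|b_{k,n}|$. Let $\cE_\infty\subset\cE$ be the Fr\'echet space of sequences $x$ with $\sup_nM_n^R|x_n|<\infty$ for all $R$. Let $X$ be the locally convex direct sum of copies of $\cE_\infty$, that is, the finitely supported sequences $\psi$ with $\psi_k\in\cE_\infty$. It is complete and barreled, $Y$ is dense in it, and (I1) holds.

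Suppose that scalar holomorphic functions satisfy $|m_n(\lambda)|\le cM_n^R$, with $c$ and $R$ locally independent of $\lambda$. Then $\mathrm{diag}(m_n)$ is a holomorphic family on $\cE_\infty$, because $\sum1/M_n<\infty$. This applies to $m_n=\sum_kb_{k,n}G_{kj}(w)$ for each fixed $j$. Hence \eqref{Cmodel} is a holomorphic family from $X$ into $\cE_\infty$, and (X8) holds. It also applies to $m_n=1/d_n$ for $0<|w-w_0|<1/4$. There $F^{-1}=id+\mathrm{diag}(1/d_n)\,C$, so these points are regular. Since $F(\lambda_0)e_1=0$, the point $\lambda_0$ is an isolated point of the generalized spectrum.

By Lemma \ref{stable}, $\Pi_0X$ is invariant. For $x\in\cE_\infty$, the vector $T^jx$ has the entry $x$ at the position $j$ and zeros after it. Hence $X=\sum_jT^j\cE_\infty$. By Prop.\ref{rep} (iv), every element of $\Pi_0X$ is $\Pi[p]$ with an $\cE_\infty$-valued polynomial $p$. Consider
\[
g=\sum_{n\ge1}M_n^{-n}z^{n-1}e_n,
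\]
which is holomorphic with values in $\cE_\infty$ for $|z|<1$. If $\Pi[g]=\Pi[p]$, then by Prop.\ref{rep} (iii) the $n$-th coordinate of $g-p$ is $O(z^n)$ for every $n$. This is impossible for $n-1>\deg p$. Thus $\Pi[g]\in W_0\setminus\Pi_0X$.
\end{proof}

\subsection{Densely defined inverses}\label{dense}

Finally, we justify the invertibility required in Def.\ref{regular}.

\begin{prop}
Suppose that the generalized resolvent set is defined by requiring only that $A(\lambda)F(\lambda)^{-1}$ be densely defined, continuous and locally bounded. Then there is an example satisfying (X1) to (X8) with an isolated generalized eigenvalue at which $\dim\Pi_0X=2$ and $\Pi_0X\ne V_0$.
\end{prop}

\begin{proof}
Let $\cH$ have the orthonormal basis $e_{-1},e_0,e_1,\dots$. Take $H=0$, $I=(1,3)$, and let $\Omega$ be the upper half disc on $I$. Then $A(\lambda)=\lambda^{-1}id$. With $\lambda_0=-2\ii$, put
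\[
Ke_{-1}=\lambda_0e_{-1},\qquad Ke_0=\lambda_0e_0+e_1,\qquad Ke_n=e_{n+1}\quad(n\ge1).
\]
Let $X$ be the Hilbert space with the norm $(\sum\rho_n^2|x_n|^2)^{1/2}$, where $\rho_{-1}=\rho_0=1$ and $\rho_n=4^{n-2^l}$ for $2^l\le n<2^{l+1}$. Since $\rho_{n+1}\le4\rho_n$, $K$ is bounded on $X$. The assumptions (X1) to (X8) hold with $Y$ the span of the $e_n$.

Let $|\lambda|>1$ and $\lambda\ne\lambda_0$. Then $\lambda-K$ is invertible on $\cH$. A continuous linear functional $\ell$ on $X$ that annihilates $(\lambda-K)X$ satisfies $\ell(e_{-1})=0$ and $\ell(e_n)=\lambda^{n-1}(\lambda-\lambda_0)\ell(e_0)$ for $n\ge1$. Since $\rho_{2^l}=1$, it must vanish. Thus $F(\lambda)=\lambda^{-1}(\lambda-K)$ is injective with dense range in $X$, and $A(\lambda)F(\lambda)^{-1}$ extends continuously to $(\lambda-K)^{-1}|_X$. Since $F(\lambda_0)e_{-1}=0$, the point $\lambda_0$ is an isolated generalized eigenvalue in the weaker sense.

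The operator $\Pi_0$ is the restriction to $X$ of the usual Riesz projection of $K$. Its range is spanned by $e_{-1}$ and $v=\sum_{n\ge0}\lambda_0^{-n}e_n$. For $n=2^{l+1}-1$ we have $\rho_n|v_n|=1/2$, so $v\notin X$. But every $A_k$ is a scalar, so $V_0\subset X$ by Lemma \ref{prod}. Hence $v\in\Pi_0X\setminus V_0$.
\end{proof}

\appendix
\section{Holomorphic families and principal parts}

Let $Z$ be $X$, a Banach space, or $X'$ with the weak dual topology. Each of these is quasi-complete, the last one because $X$ is barreled \cite{Tre}. Hence contour integrals, Cauchy's formula and Laurent expansions are available for $Z$-valued holomorphic functions; see also \cite[Appendix A]{Chi}. A \textit{holomorphic family} $L(\lambda):X\to Z$ is a family of continuous linear maps such that $L(\lambda)\psi$ is holomorphic for each $\psi\in X$.

\begin{lem}\label{fam}
Let $L(\lambda):X\to Z$ be a holomorphic family, and let $\Gamma$ be a compact subset of its domain.\\
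(i) The maps $L(\lambda)$, $\lambda\in\Gamma$, are equicontinuous. If $f$ is an $X$-valued holomorphic function, then $L(\lambda)f(\lambda)$ is holomorphic.\\
(ii) If $Z=X'$ and $Q\subset X$ is bounded, then $p(\psi)=\sup_{\lambda\in\Gamma,\,\phi\in Q}|\pr{L(\lambda)\psi}{\phi}|$ is a continuous seminorm on $X$.
\end{lem}

\begin{proof}
(i) The equicontinuity is the Banach--Steinhaus theorem. It allows us to pass to the limit $h\to0$ in the difference quotient
\[
L(\lambda+h)\frac{f(\lambda+h)-f(\lambda)}h+\frac{L(\lambda+h)-L(\lambda)}hf(\lambda).
\]
(ii) The set $\{L(\lambda)\psi\mid\lambda\in\Gamma\}$ is weakly bounded, hence equicontinuous, and so $p(\psi)<\infty$. A lower semicontinuous seminorm on a barreled space is continuous.
\end{proof}

Let $\Sigma$ be compact, and let $h$ be holomorphic on $U'\setminus\Sigma$ for an open set $U'\supset\Sigma$. The \textit{principal part} of $h$ is
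\begin{equation}\label{pp}
h^-(\lambda)=\frac1{2\pi\ii}\int\frac{h(\xi)}{\lambda-\xi}\,d\xi,\qquad\lambda\notin\Sigma .
\end{equation}
Here the cycle lies in $U'\setminus\Sigma$, winds once around the points of $\Sigma$, and does not wind around $\lambda$ or any point outside $U'$. By Cauchy's formula, $h^-$ is the only function that is holomorphic on $\C\setminus\Sigma$, vanishes at infinity, and makes $h-h^-$ extend holomorphically across $\Sigma$. From \eqref{pp},
\begin{equation}\label{pp2}
(\lambda h)^-=\lambda h^--\frac1{2\pi\ii}\int h(\xi)\,d\xi .
\end{equation}
If both $u$ and $K^\times u$ are holomorphic with values in $X'$, then $K^\times$ commutes with contour integrals of $u$, and hence with taking principal parts and Laurent coefficients. This is seen by pairing with $y\in Y$. The same holds for $H^\times$.

\begin{lem}\label{runge}
Let $D$ and $U$ be as in Sec.3.2. Let $\Gamma$ be a cycle in $U\setminus\overline D$ that winds once around $\overline D$ and not around any point outside $U$. Let $\varphi(\lambda)$ be $\lambda$ or $(\zeta-\lambda)^{-1}$ with $\zeta\notin\overline D$. For every $\varepsilon>0$, there are an integer $n$ and step functions $a_0,\dots,a_{n-1}$ on $\Gamma$ such that
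\[
P_\varepsilon g(\lambda)=\sum_{j<n}\varphi(\lambda)^j\int_\Gamma a_j(\xi)g(\xi)\,d\xi
\qquad\text{satisfies}\qquad
\max_{\overline D}p(g-P_\varepsilon g)\le\varepsilon\max_\Gamma p(g)
\]
for every holomorphic $g:U\to Z$ and every continuous seminorm $p$ on $Z$.
\end{lem}

\begin{proof}
The kernel $k(\xi,\lambda)=(2\pi\ii(\xi-\lambda))^{-1}$ is uniformly continuous on $\Gamma\times\overline D$. Divide $\Gamma$ into short arcs, and choose a point $\xi_l$ on each. The complement of $\overline D$ is connected. So, by Runge's theorem, each $k(\xi_l,\cdot)$ can be approximated uniformly on $\overline D$ by polynomials in $\varphi$. This gives $n$ and $a_j$ with $|k(\xi,\lambda)-\sum_{j<n}a_j(\xi)\varphi(\lambda)^j|\le\varepsilon/\mathrm{length}(\Gamma)$. The estimate follows from Cauchy's formula.
\end{proof}

\end{document}
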